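\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\wcG}{\widetilde{\mathcal G}}
\newcommand{\mt}{\widetilde M}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[Transverse Anosov foliations and tori]{Transverse skew Anosov foliations and incompressible tori}
\author{Claude}
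\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a skew $\RR$-covered Anosov flow with transversely orientable weak foliations on a closed $3$-manifold $M$. We prove that the two foliations can be isotoped to a transverse position where they do not intersect in an Anosov flow if and only if $M$ contains an embedded incompressible torus. In particular, the Reeb surface alternative in the theorem of Barbot, Fenley and Potrie never occurs in a hyperbolic manifold.

\bigskip
\noindent{\bf Keywords:} Transverse foliations, Anosov flows, Reeb surfaces, hyperbolic $3$-manifolds.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} Primary: 57R30, 37D20; Secondary: 37C86, 57K30.
\end{abstract}

\maketitle

\section{Introduction}

An Anosov flow on a $3$-manifold is the intersection of its two weak foliations. Move each foliation by an isotopy, and suppose that the resulting foliations $\cF_1,\cF_2$ are again transverse. Is $\cG=\cF_1\cap\cF_2$ still an Anosov flow? This uniqueness problem was studied by Matsumoto and Tsuboi \cite{MT}. The answer is positive for suspensions, and they discovered that it is negative for geodesic flows.

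The obstruction in their example is a \emph{Reeb surface}: a $\cG$-saturated annulus or M\"obius band, in a leaf of $\cF_1$ or $\cF_2$, on which $\cG$ is a Reeb foliation. Fenley and Potrie \cite{FP1} showed that it is the only obstruction in unit tangent bundles. Together with Barbot they extended this as follows. A \emph{skew Anosov foliation} is one homeomorphic to a weak foliation of an $\RR$-covered Anosov flow which is not a suspension.

\begin{theorem}[{\cite[Theorem 1.3]{BFP}}]\label{thm.BFP}
Let $\cF_1,\cF_2$ be transverse skew Anosov foliations of a closed $3$-manifold $M$, such that the actions of $\pi_1(M)$ on their leaf spaces are conjugate. If $\cG$ has no Reeb surface, then it is homeomorphic to the orbit foliation of an Anosov flow.
\end{theorem}

For general foliations with Gromov hyperbolic leaves there is a similar alternative, involving generalized Reeb surfaces \cite{FP2,FP3}. None of these results decides in which manifolds Reeb surfaces occur. In \cite[\S 1.2]{FP1} it is asked whether transverse minimal foliations of a hyperbolic manifold always meet in an Anosov flow, and it is suggested that one should try to produce an incompressible torus from a Reeb surface. We do this for the foliations of Theorem \ref{thm.BFP}.

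\begin{theorem}\label{thm.main}
Let $\cF_1,\cF_2$ be transverse skew Anosov foliations of a closed $3$-manifold $M$, such that the actions of $\pi_1(M)$ on their leaf spaces are conjugate. If $\cG$ has a Reeb surface, then $\pi_1(M)$ contains $\ZZ^2$; if moreover the foliations are transversely orientable, then $M$ contains an embedded incompressible torus.

In particular, if $M$ is hyperbolic then $\cG$ is homeomorphic to the orbit foliation of an Anosov flow.
\end{theorem}

Conversely, every embedded incompressible torus gives rise to an example. This solves the uniqueness problem for all skew Anosov flows with orientable foliations. The answer depends only on the manifold.

\begin{theorem}\label{thm.iff}
Let $\Phi$ be a skew Anosov flow on a closed $3$-manifold $M$, with transversely orientable weak foliations $\cF^s,\cF^u$. The following are equivalent:
\begin{enumerate}
\item any two transverse foliations isotopic to $\cF^s$ and $\cF^u$ intersect in a foliation topologically equivalent to $\Phi$;
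\item $M$ contains no embedded incompressible torus.
\end{enumerate}
\end{theorem}

For instance, uniqueness holds for the geodesic flow of a hyperbolic sphere with three cone points, although it fails in a finite cover. Using \cite[Theorem 1.1]{BFP}, one can also drop the Anosov assumption on one of the foliations.

\begin{corollary}\label{cor.one}
Let $M$ be a closed hyperbolic $3$-manifold, $\cF_1$ a transversely orientable skew Anosov foliation, and $\cF_2$ a minimal $\RR$-covered foliation transverse to $\cF_1$. Unless every leaf of $\wcF_1$ meets every leaf of $\wcF_2$ in the universal cover, $\cG$ is homeomorphic to the orbit foliation of an Anosov flow.
\end{corollary}

The image of a Reeb surface in $M$ is only an annulus, and the $\cG$-invariant tori found in \cite[\S 6]{BFP} may bound solid tori when Reeb surfaces are present. So the incompressible torus has to be assembled from many pieces. We first describe the dynamics of $\cG$ without excluding Reeb surfaces. All but finitely many closed orbits look like those of the Anosov flow, and every separatrix of the remaining ones ends on another closed orbit. The closed orbits in a given homotopy class and their connections then form a planar diagram. We count two kinds of Reeb annuli in this diagram, once by an index computation and once using the absence of torus leaves, and obtain opposite inequalities. The equality case is so rigid that a nontrivial component of the diagram cannot be finite. An infinite component is periodic, and this gives the torus.

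Our argument compares orbits of $\cG$ with orbits of a skew flow. It does not settle the question of \cite{FP1} for general $\RR$-covered foliations, nor the following one.

\begin{question}
Does uniqueness hold for non $\RR$-covered Anosov flows on hyperbolic $3$-manifolds? Can the exceptional case of Corollary \ref{cor.one} occur?
\end{question}

Notation is fixed in \S\ref{s.background}. In \S\ref{s.rays} we classify the rays of $\cG$, and in \S\ref{s.diagram} we build the diagram. The counting argument is in \S\ref{s.count} and the torus is produced in \S\ref{s.torus}. The examples are constructed in \S\ref{s.examples}. The orientability assumption is removed in \S\ref{s.last}, where we also prove the corollary.

\section{Background}\label{s.background}

\subsection{Foliations and transversality}
The regularity is that of \cite[\S 2.1]{BFP}: the leaves of $\cF_1$, $\cF_2$ and $\cG$ are $C^1$, and $M$ is covered by continuous charts in which $\cF_1,\cF_2$ are given by two of the coordinates. Two foliations are \emph{isotopic} if a homeomorphism isotopic to the identity maps one to the other. Until \S\ref{s.last} all foliations are transversely orientable.

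We use the following consequence of \cite[Proposition 2.2]{Th}; see \cite[\S 2.3 and \S 7]{BFP}. Let $\Phi$ be a skew Anosov flow. Then an $\RR$-covered foliation whose leaf space action is conjugate to that of $\cF^s$ is isotopic to $\cF^s$, and also to $\cF^u$. So in Theorem \ref{thm.main} we may assume that $\cF_1$ is isotopic to $\cF^s$ and $\cF_2$ to $\cF^u$.

\subsection{Skew Anosov flows}\label{ss.skew}
We recall some facts from \cite{Ba1,Fe1}; see also \cite[\S 2.6]{BFP}. The stable and unstable leaf spaces can both be identified with $\RR$, so that $\pi_1(M)$ acts on them in the same way and commutes with $t\mapsto t+1$. Let $s,u:\mt\to\RR$ be the projections. Then $(s,u)$ identifies the orbit space with the strip $\{s<u<s+1\}$. We write $\theta(s,u)$ for the corresponding orbit. The orbits $\theta(s,u)$ and $\theta(s+1,u+1)$ are at bounded distance and run in the same direction.

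The stabilizer of a point of $\RR$ is trivial or infinite cyclic. If $\gamma$ generates a nontrivial stabilizer, its fixed points form an increasing sequence $(x_i)_{i\in\ZZ}$ with $x_{i+2}=x_i+1$. They are alternately attracting and repelling, and each has stabilizer $\langle\gamma\rangle$. The $\gamma$-invariant orbits are the $\theta(x_i,x_{i+1})$.

Since the leaf spaces and the orbit space are Hausdorff and $M$ is compact, leaves and orbits are \emph{uniformly proper}: a bound on the distance in $\mt$ between two of their points bounds the intrinsic distance.

\subsection{The developing map}
Write $\cF_1=f_1^{-1}(\cF^s)$ and $\cF_2=f_2^{-1}(\cF^u)$, and lift $f_1,f_2$ to homeomorphisms of $\mt$ commuting with $\pi_1(M)$. Put $x=s\circ f_1$ and $y=u\circ f_2$. The \emph{developing map} of \cite{BFP} is
$$\cD=(x,y):\mt\to\RR^2 .$$
It is an equivariant topological submersion. We orient $\cG$ so that the transverse coordinates $(x,y)$, followed by the direction of $\cG$, orient $\mt$ in the same way as $(s,u)$ followed by the direction of $\Phi$. From now on \emph{orbit} and \emph{ray} refer to $\cG$ or $\wcG$, unless $\Phi$ is mentioned. These conventions are preserved if we exchange $\cF_1$ with $\cF_2$ and reverse both flows. We refer to this as \emph{the symmetry}.

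By means of $f_1$, the leaf of $\wcF_1$ with coordinate $x$ is identified with $(x,x+1)\times\RR$. The first coordinate is $u$, and increases from \emph{left} to \emph{right}. The second one, the \emph{height}, is the time of $\Phi$, normalized to be constant on strong stable leaves. A subset of the leaf is \emph{low} if it lies in $K\times(-\infty,C]$ for some compact $K$ and some $C$.

By uniform properness, a proper ray in the leaf which stays at bounded distance from the negative half of $\theta(x,u_0)$ is low and converges to $(u_0,-\infty)$. We say that it \emph{lands} at $u_0$. An embedded line whose two ends land bounds exactly one low region.

\subsection{Closed orbits}
We use the words closed orbit, sink, source and saddle also for lifts to $\mt$. If a closed orbit has stabilizer $\langle\gamma\rangle$, then its image under $\cD$ is some $(x_i,x_j)$, and its return map is conjugate to $\gamma^{\pm1}$ near that point. If $i-j$ is odd, the orbit is a \emph{saddle}. If $i-j$ is even, it is a sink or a source, and we call it a \emph{node}.

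The set $\{y-x\in\ZZ\}$ projects to a closed $\cG$-invariant surface $\cT\subset M$, possibly empty. By \cite[Proposition 6.1]{BFP}, which makes no assumption on Reeb surfaces, each component of $\cT$ is a torus containing a closed orbit. The closed orbits in $\cT$ are exactly the nodes. By the Poincar\'e--Bendixson theorem there are therefore finitely many nodes, and every other orbit in $\cT$ goes from a source to a sink.

Outside $\cT$, the integer $k=\lfloor y-x\rfloor$ is locally constant, $\pi_1(M)$-invariant and bounded. To an orbit outside the lift of $\cT$ we associate its \emph{guide}, the $\Phi$-orbit $\theta(x,y-k)$.

\section{Direct and reversed rays}\label{s.rays}

\begin{definition}
A forward ray in $\mt$ which stays at bounded distance from its guide is \emph{direct} if it tends to the positive end of the guide, and \emph{reversed} if it tends to the negative end.
\end{definition}

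\begin{lemma}\label{lem.tricho}
A forward ray which is not contained in a source satisfies exactly one of the following: it converges to a sink, it is direct, or it is reversed.
\end{lemma}

\begin{proof}
Remove from $M$ the basins of the sinks and small open repelling neighborhoods of the sources. What is left is a compact, forward invariant set $A$ disjoint from $\cT$. The distance from a point to its guide is $\pi_1(M)$-invariant and locally bounded off the lift of $\cT$. Hence it is at most some $R$ on the lift $\widetilde A$.

Let $r$ be a forward ray which is not in a source and does not converge to a sink. It eventually stays in $\widetilde A$. So for large $t$ we can choose $T(t)$ with
\begin{equation}\label{eq.T}
d\big(r(t),\Phi^{T(t)}(q)\big)\le R,
\end{equation}
where $q$ is a point of the guide. The ray is proper, so $|T(t)|\to\infty$. By uniform properness $T$ varies boundedly on intervals of length one. Hence $T\to+\infty$ or $T\to-\infty$.

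Finally, the distance to the guide tends to infinity as one approaches $\cT$. Otherwise a limit would give a point with $u-s\in\ZZ$. So a ray converging to a sink is neither direct nor reversed.
\end{proof}

A point $r(t_0)\in\widetilde A$ of a reversed ray is a \emph{summit} if, with the notation \eqref{eq.T}, $T(t)\le T(t_0)+1$ for all $t\ge t_0$. Every reversed ray has summits at arbitrarily late times.

\begin{lemma}\label{lem.open}
Let $r$ be the forward ray of a point $p$.
\begin{enumerate}
\item If $r$ is direct, then the forward rays of nearby points in the same leaf of $\wcF_1$ are direct and asymptotic to $r$.
\item If $r$ is reversed, then the forward rays of nearby points in the same leaf of $\wcF_2$ are reversed, asymptotic to $r$, and stay within distance $1$ of it. If $p$ is a summit, this holds in a neighborhood of uniform size.
\end{enumerate}
\end{lemma}

\begin{proof}
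We prove (2). By continuity we may assume that $p=r(0)$ is a summit, and that $T(0)=0$. The map $\cD$ is open, and the pairs $(p',q')$ with $d(p',q')\le R$ and $x(p')=s(q')$ form a compact set modulo $\pi_1(M)$. So for every $\epsilon>0$ there is $\delta>0$ such that
$$s(B(q',\delta))\times\{y(p')\}\subset\cD(B(p',\epsilon))$$
for all such pairs.

Let $I$ be the image under $s$ of a short strong unstable segment centered at $q$. Since $T\le1$, its length can be chosen, depending only on $\delta$, so that $I\subset s(B(\Phi^{T(t)}(q),\delta))$ for all $t\geq 0$. Thus, for $x'\in I$, every ball $B(r(t),\epsilon)$ meets a plaque of $\wcG$ with coordinates $(x',y(p))$. If $\epsilon$ is small compared with the charts, these plaques fit together into a ray following $r$. As $T\to-\infty$, the same holds with arbitrarily small $\epsilon$ at late times, so this ray is asymptotic to $r$. Its guide is backward asymptotic to the guide of $r$, so it is reversed.

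For (1), use a strong stable segment and the coordinates $u$ and $y-k$.
\end{proof}

Accordingly, a saddle is either \emph{direct}, with stable manifold in $\cF_1$ and unstable manifold in $\cF_2$, or \emph{reversed}, with the roles exchanged. Nodes and reversed saddles will be called \emph{exceptional} orbits.

The next lemma is where the orientation convention enters. It explains why reversed rays are rare.

\begin{lemma}\label{lem.cross}
Let $\sigma$ be an arc transverse to $\wcG$ in a leaf of $\wcF_1$, with endpoints $p\neq p'$. Suppose that their forward rays $r,r'$ are reversed and have the same value of $k$. Then the backward ray of $p$ lies in the low region bounded by $r\cup\sigma\cup r'$.
\end{lemma}

\begin{proof}
An orbit meets $\sigma$ at most once. So $r\cup\sigma\cup r'$ is an embedded line, and the backward ray of $p$ lies on the side from which orbits arrive at $\sigma$. Suppose that this is not the low side. Then orbits cross $\sigma$ into the low region, in the direction opposite to that of $\Phi$. By our convention, $y$ decreases along $\sigma$ from the ray landing on the left to the ray landing on the right. This is impossible, because each of the two rays lands at its own value of $y-k$.
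\end{proof}

The following recurrence argument is in the spirit of the proof in \cite{Fe2} that non separated leaves of an Anosov foliation are periodic.

\begin{proposition}\label{prop.reversed}
Every reversed ray converges to a reversed saddle. There are finitely many reversed saddles in $M$.
\end{proposition}

\begin{proof}
\begin{claim}\label{claim.summit}
There are $\delta_0,C>0$ with the following property. Let $p,p_1$ be summits with $d(p,p_1)<\delta_0$, and suppose that the backward ray of $p$ reaches a height exceeding that of $p$ by more than $C$. Then $y(p_1)=y(p)$, and the forward rays of $p$ and $p_1$ are asymptotic.
\end{claim}

\begin{proof}
Let $L$ be the leaf of $\wcF_1$ through $p$. If $\delta_0$ is small, the plaque of $\wcF_2$ through $p_1$ meets a short transversal to $\wcG$ through $p$ in $L$, at a point $p'$ with the same value of $k$ as $p$. By Lemma \ref{lem.open} the forward ray of $p'$ is reversed and follows that of $p_1$. Therefore the forward rays of $p$ and $p'$ stay uniformly close to negative $\Phi$-rays in $f_1(L)$ which start uniformly close to $p$. By uniform properness their heights exceed that of $p$ by at most a constant $C$. If $p'\ne p$, the same bound holds on the low region of Lemma \ref{lem.cross}, which contains the backward ray of $p$. This contradicts the hypothesis. So $p'=p$.
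\end{proof}

The backward ray of a reversed saddle reaches arbitrary heights. By the claim, summits of distinct reversed saddles are $\delta_0$-separated in $M$. So these saddles are finite in number.

Now let $r$ be a reversed ray, contained in a leaf $E$ of $\wcF_2$. Take summits $p_n\to\infty$ on $r$ whose projections converge in $M$. Their heights tend to $-\infty$. For $m\gg n\gg1$ there is a deck transformation $g\ne1$ such that the claim applies to $p_n$ and $gp_m$. So $gE=E$. Then $g$ preserves the unstable leaf containing the guide of $r$, and the guide is backward asymptotic to a $g$-invariant $\Phi$-orbit. Hence $r$ is relatively compact in the annulus $E/\langle g\rangle$. By the Poincar\'e--Bendixson theorem it converges to a closed orbit, which must be a reversed saddle.
\end{proof}

\section{The diagram of a homotopy class}\label{s.diagram}

\subsection{Separatrices and edges}
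Let $c\subset\mt$ be a closed orbit, with stabilizer $\langle\gamma\rangle$. On each side of $c$ in its leaf of $\wcF_1$, the orbits asymptotic to $c$ form a \emph{red separatrix}. The function $y$ parametrizes these orbits by an interval between consecutive fixed points of $\gamma$. In the same way $c$ has two \emph{blue separatrices} in its leaf of $\wcF_2$, parametrized by $x$. Each separatrix is either \emph{incoming} or \emph{outgoing}. Together they cut a neighborhood of $c$ into four \emph{quadrants}. For a node we saturate the quadrants by orbits.

Suppose that an orbit of a separatrix converges at its other end to a closed orbit $c'$. Then the separatrix is the whole band between $c$ and $c'$ in the leaf, and it is also a separatrix of $c'$. In this case we call it an \emph{edge}.

\begin{lemma}\label{lem.edge}
An outgoing red separatrix containing no reversed ray is an edge. So is an outgoing blue separatrix containing no direct ray.
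\end{lemma}

\begin{proof}
By Lemmas \ref{lem.tricho} and \ref{lem.open}, the remaining forward behaviors are open conditions on the interval of orbits of the separatrix. So one of them holds for all its orbits. If they all converge to the same sink in $\mt$, this sink is $\gamma$-invariant. Otherwise they follow positive $\Phi$-rays in a $\gamma$-invariant stable leaf in the red case, and negative $\Phi$-rays in a $\gamma$-invariant unstable leaf in the blue case. In all cases the forward rays are relatively compact in the quotient of the leaf by $\gamma$, and the Poincar\'e--Bendixson theorem applies.
\end{proof}

\begin{proposition}\label{prop.edges}
\
\begin{enumerate}
\item All four separatrices of an exceptional orbit are edges.
\item Let $Q$ be a quadrant of a source and $L$ a leaf of $\wcF_1$. The forward rays in $Q\cap L$ either are all direct or all converge to the same sink in $\mt$.
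\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be a reversed saddle. Suppose that a red separatrix of $c$ contains a reversed ray. Join $c$ to the orbit of this ray by a short transversal. By Lemma \ref{lem.cross} the backward ray of $c$ is low, which is false. So the red separatrices of $c$ are edges by Lemma \ref{lem.edge}. By the symmetry, so are the blue ones.

It now follows from Proposition \ref{prop.reversed} that a non closed orbit with reversed forward ray lies in a blue edge. In particular no such orbit lies in a quadrant or in a red separatrix of a source $b$. So the red separatrices of $b$ are edges. Item (2) follows too, from Lemma \ref{lem.open}, because the orbits in $Q\cap L$ form an interval.

Each blue separatrix of $b$ borders one of the two quadrants $Q$ that meet the lift of $\cT$. For such $Q$, every nonempty $Q\cap L$ contains an orbit of that lift, which converges to a sink. By (2), $Q$ contains no direct ray. By Lemma \ref{lem.open} the blue separatrix contains none either, so it is an edge. Sinks are handled by the symmetry.
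\end{proof}

\subsection{Drawing the diagram}\label{ss.draw}
Fix a generator $\gamma$ of the stabilizer of a closed orbit. Let $(x_i)$ be its fixed points and $L_i$ the leaf $\{x=x_i\}$. The \emph{vertices} are the $\gamma$-invariant orbits. Those in $L_i$ are ordered from left to right, and consecutive ones are joined by a red edge.

Every edge has an exceptional end, since a direct saddle has incoming red separatrices and outgoing blue ones. A closed orbit in $M$ has at most one lift in $L_i$. Hence $L_i$ has finitely many vertices. By Proposition \ref{prop.edges} the two outermost ones are direct saddles.

Take a leaf $L$ with coordinate $x\in(x_i,x_{i+1})$. Each vertex of $L_i$ or $L_{i+1}$ has one blue separatrix meeting $L$, and it does so in one orbit. This orbit has a ray asymptotic to the vertex, in the direction in which the holonomy of $\cF_1$ contracts. That is the negative direction of the invariant $\Phi$-orbit. So the rays coming from $L_i$ land at $x_{i+1}$, those coming from $L_{i+1}$ land at $x_{i+2}$, and in each group they are ordered as the vertices are.

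Consider the linear order in which the vertices of $L_i$, from left to right, are followed by those of $L_{i+1}$, from left to right. The blue edges cut $L$ in disjoint lines, so they define a non crossing partial matching of this ordered set. A blue edge is an \emph{arc} if its ends are on the same leaf, and a \emph{bridge} otherwise. Since $y$ is constant on a blue edge, an arc joins two nodes or two saddles, while a bridge joins a node to a saddle.

A blue separatrix which is not an edge is \emph{loose}. It goes out of a direct saddle, and by Lemma \ref{lem.edge} it contains a direct ray, for some value of $x$. A direct ray is not low. Therefore the vertex of a loose separatrix does not lie between the two ends of a blue edge.

We can thus draw a \emph{diagram} in the plane. Represent $L_i$ by the horizontal line at height $i$, with its vertices in order, reversing left and right when $i$ is odd. In the strip $S_i$ between $L_i$ and $L_{i+1}$ draw the blue edges as disjoint curves. The words left and right will always refer to the leaves and not to the drawing. The strip $S_i$ has two ends:
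\begin{itemize}
\item the \emph{inner end}, between the right end of $L_i$ and the left end of $L_{i+1}$;
\item the \emph{outer end}, between the left end of $L_i$ and the right end of $L_{i+1}$.
\end{itemize}
The loose separatrices are drawn as disjoint curves going to the outer end.

\subsection{Walks}
A \emph{walk} is a boundary component of a complementary region of the diagram, containing at least one vertex. It consists of finitely many separatrices, alternately red and blue. They meet at \emph{corners}, each of which corresponds to a quadrant of a vertex. A walk is either \emph{closed} or \emph{open}. Each end of an open walk is an outermost red separatrix, which is incoming, or a loose separatrix, which is outgoing.

The direction of the flow along a walk is preserved at saddle corners and flips at node corners. So source corners and sink corners alternate.

\begin{proposition}\label{prop.walks}
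A closed walk has exactly two node corners. An open walk has at most one.
\end{proposition}

\begin{proof}
An orbit which runs very close to an edge, on a given side, goes on to follow the corresponding walk through the successive saddle corners. This holds in both time directions. If a closed walk had no node corner, such an orbit would go once around it inside a leaf $L$ of $\wcF_1$. It would then meet the same transversal twice, which is impossible in a plane.

It remains to consider a walk with at least two node corners. It contains a source corner at a vertex $b$ and a sink corner at a vertex $a$, with only saddle corners in between. Let $Q$ be the quadrant of $b$ at that corner. Orbits of $Q$ close to the first edge of this path converge to $a$. Up to the action of $\gamma$, every leaf of $\wcF_1$ which meets $Q$ contains such an orbit. By Proposition \ref{prop.edges}(2) all orbits of $Q$ converge to $a$. None of them lies in an edge, so they all arrive in the same quadrant of $a$.

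Now follow the walk from $b$ in the other direction, until it reaches a sink corner or a loose separatrix. In the second case, every orbit of the loose separatrix is accumulated, in its leaf of $\wcF_1$, by orbits of $Q$. One of these orbits has a direct ray, which contradicts Lemma \ref{lem.open}. So we reach a sink corner. It receives orbits of $Q$, so it is the corner of $a$ found before. Hence the walk is closed and has no other node corner.
\end{proof}

\section{Finite blocks are trivial}\label{s.count}

A \emph{block} is a maximal set of consecutive lines of the diagram such that each strip between them contains a bridge. This section is purely combinatorial, and proves the following.

\begin{proposition}\label{prop.block}
A finite block contains no exceptional vertex.
\end{proposition}

Let $L_p,\dots,L_q$ be a finite block with at least one vertex. A red edge is a \emph{saddle fold} if both its ends are saddles, and a \emph{node fold} if both are nodes. The folds are the lifts of the Reeb annuli in leaves of $\cF_1$. Let $j_i$ be the number of saddle folds minus the number of node folds on $L_i$.

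\subsection{The level function}
We assign an \emph{increment} to each edge. A red edge with $n$ node ends, traversed from left to right, has increment $1-n$. An arc, traversed from its left end to its right end, has increment $-1$. A bridge has increment $0$. One may think of these numbers as counting half turns of $\cG$ in the leaves of $\wcF_1$.

Consider a part of a walk which contains no bridge, begins and ends with red separatrices, and advances from left to right along a line. Let $n$ be its number of node corners, counting the extreme ones. Summing the increments gives:
\begin{equation}\label{eq.run}
\text{total increment}=\begin{cases}1-n&\text{if all its red separatrices are edges,}\\ -n&\text{if exactly one of them is outermost.}\end{cases}
\end{equation}

A closed walk consists either of one such part and an arc above it, or of two such parts and two bridges. It has two node corners. In the first case the part has increment $-1$, as the arc does. In the second case the walk traverses both parts from left to right, and the total is $(1-n)+(1-n')=0$. So the increments sum to zero around every bounded region. Hence they are the differences of an integer function $\lambda$ on the vertices of the block, the \emph{level}.

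Let $\ell_i$ and $r_i$ be the levels of the leftmost and rightmost vertices of $L_i$. Then $j_i=r_i-\ell_i$.

\begin{lemma}\label{lem.upper}
We have $\sum_{i=p}^q j_i\le0$. If equality holds, then $\ell_i=r_i=i$ for all $i$, after adding a constant to $\lambda$.
\end{lemma}

\begin{proof}
On an open walk without bridges, node corners come in pairs joined by arcs. By Proposition \ref{prop.walks} there are none. So such a walk goes from an outermost red separatrix to a loose one, and its total increment is zero. Applying this below $L_p$ and above $L_q$ gives $j_p=j_q=0$.

Let $p\le i<q$. The open walk at the inner end of $S_i$ contains a bridge, hence exactly one node corner. Both its ends are red. By \eqref{eq.run},
$$\ell_{i+1}-r_i=1 .$$
At the outer end there is also one open walk containing a bridge. It has exactly one node corner, so its ends are both loose or both red. The other walks at that end contribute zero. By \eqref{eq.run}, $r_{i+1}-\ell_i$ equals $1$ in the first case and $-1$ in the second.

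Subtracting, we get $j_i+j_{i+1}\in\{0,-2\}$. Since $j_p=j_q=0$, summing over $i$ gives the inequality. In the equality case all $j_i+j_{i+1}$ vanish, hence all $j_i$ vanish, and the last assertion follows.
\end{proof}

\subsection{Matching the folds}
The opposite inequality reflects the fact that $\cF_2$ has no torus leaf.

\begin{lemma}\label{lem.match}
We have $\sum j_i=0$. Moreover, the folds can be partitioned into pairs, each made of a node fold and a saddle fold which lie on adjacent lines and on a common closed walk.
\end{lemma}

\begin{proof}
Let $e$ be a node fold. By Proposition \ref{prop.walks}, the walk on either side of $e$ is closed and has no node corners other than the ends of $e$. There are two possibilities. The walk may consist of $e$ and one arc. Otherwise it consists of $e$, two bridges, and a sequence of saddle folds separated by arcs on the adjacent line. In the second case we \emph{link} $e$ to each of these saddle folds.

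This defines a bipartite graph on the set of folds, in which a saddle fold has at most two links, one on each side. Consider a component with $a$ node folds and $v$ saddle folds. Suppose that each of its saddle folds has two links; this includes the case $v=0$. Let $W$ be the finite set of ends of its folds. Both blue separatrices of every vertex in $W$ are then edges leading to vertices in $W$. This is impossible, since the $\gamma$-invariant orbits in a leaf of $\wcF_2$ are linearly ordered.

So the component has at most $2v-1$ links. Being connected, it has at least $a+v-1$. Thus $a\le v$, and $\sum j_i\ge0$.

By Lemma \ref{lem.upper} equality holds, so $a=v$ in every component. Each component is then a tree in which one saddle fold has one link and all the others have two. Root the tree at that saddle fold, and pair each saddle fold with its only child.
\end{proof}

\subsection{Contour lines}

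\begin{proof}[Proof of Proposition \ref{prop.block}]
Normalize $\lambda$ as in Lemma \ref{lem.upper}. Keep only the part of the diagram formed by the block, and erase the loose separatrices. The edges with nonzero increment are the folds and the arcs. Each of them has a \emph{value}, the half integer between the levels of its ends.

In each complementary region we join these edges in pairs of equal value, by disjoint curves. To do so, join two opposite increments which are consecutive along the boundary, discard them, and repeat. Nothing is left over in the bounded regions, nor below $L_p$, nor above $L_q$. In each of the two unbounded regions of a strip $S_i$, with $p\le i<q$, one edge of value $i+\frac12$ is left over. We join it to the corresponding end of the strip.

We can arrange that the two folds of each pair of Lemma \ref{lem.match} are joined to each other. Indeed, their common walk contains no other node fold, and all its folds and arcs have the same value. The remaining saddle folds can be joined to the adjacent arcs.

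These curves fit together into disjoint \emph{contours}, none of which meets a bridge. For $p\le i<q$ there is a contour $C_i$ of value $i+\frac12$ which goes from one end of $S_i$ to the other. It crosses the horizontal lines only at folds, and each of these crossings is adjacent along $C_i$ to its partner. So the first crossing is paired with the second, the third with the fourth, and so on. Each pair moves the contour up or down by two strips. Consequently:
\begin{center}
if $C_i$ meets $L_{i+1}$ then it meets $L_{i+2}$, and if it meets $L_i$ then it meets $L_{i-1}$.
\end{center}

Suppose that some $C_i$ meets $L_{i+1}$, and take $i$ maximal. Then $C_i$ meets $L_{i+2}$, so $i+2\le q$ and $C_{i+1}$ is defined. By maximality $C_{i+1}$ is disjoint from $L_{i+2}$. It therefore separates $L_{i+2}$ from the ends of $C_i$, which is a contradiction. In the same way no $C_i$ meets $L_i$.

So $C_i$ runs from one end of $S_i$ to the other inside $S_i$, and must cross a bridge. As this is impossible, we have $p=q$. There are then no bridges, and by Lemma \ref{lem.match} there are no folds. There are no arcs either, since an innermost arc would span a node fold. Thus no vertex of the block has a blue edge, and by Proposition \ref{prop.edges} none is exceptional.
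\end{proof}

\section{Reeb annuli produce incompressible tori}\label{s.torus}

\begin{proposition}\label{prop.torus}
If $\cG$ has an exceptional orbit, then $M$ contains an embedded incompressible torus.
\end{proposition}

\begin{proof}
Let $c$ be a lift of the orbit and $\gamma$ a generator of its stabilizer. By Proposition \ref{prop.block} the block of $c$ is infinite. Every bridge has a node as an end, and $M$ contains finitely many nodes. So some deck transformation maps a vertex to a vertex on a different line.

It belongs to the normalizer $\Gamma$ of $\langle\gamma\rangle$. This group acts on the sequence $(x_i)$ by shifts, with kernel $\langle\gamma\rangle$, and we have just found a nontrivial shift. So $\Gamma$ is virtually $\ZZ^2$. The set of $i$ for which $S_i$ contains a bridge is periodic and contains a half line. Hence it is all of $\ZZ$, and the diagram is connected.

Let $Y\subset M$ be the union of the exceptional orbits, their separatrices, and the closed orbits at the other ends. It consists of finitely many circles, and of finitely many disjoint open annuli attached to them. The component of its lift containing $c$ is the union of the vertices and edges of the diagram, and its stabilizer is $\Gamma$. Let $N$ be a regular neighborhood of the corresponding component of $Y$. It is a circle bundle over a compact surface, so its boundary consists of tori. The image of $\pi_1(N)$ in $\pi_1(M)$ is $\Gamma$.

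Suppose that all these tori are compressible in $M$. Since $M$ is orientable and irreducible, each of them bounds a solid torus or a submanifold contained in a ball. These pieces do not contain $N$, because $\Gamma$ is not cyclic. So they are the components of $M\setminus N$, and $\pi_1(M)=\Gamma$. This is impossible for a manifold with an Anosov flow.
\end{proof}

A Reeb annulus lifts to an edge, and every edge has an exceptional end. So Proposition \ref{prop.torus} proves Theorem \ref{thm.main} for transversely orientable foliations. When there is no Reeb annulus, the Anosov flow given by Theorem \ref{thm.BFP} is $\Phi$ itself, by \cite[Proposition 7.5 and Theorem 9.1]{BFP}. This proves that (2) implies (1) in Theorem \ref{thm.iff}.

\begin{remark}
Suppose that the image of $\cD$ avoids the invariant graphs $y=x+k$, $k\in\ZZ$. Then there are no nodes, hence no bridges, and all blocks are finite. So there is no Reeb annulus and $\cG$ is Anosov, whatever the topology of $M$. This confirms the possibility raised in \cite[Remark 7.1]{BFP}.
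\end{remark}

\section{Incompressible tori produce Reeb annuli}\label{s.examples}

We now assume that $M$ contains an embedded incompressible torus, and show that (1) fails in Theorem \ref{thm.iff}. As in the example of \cite{MT}, the modification takes place near a torus. We exhibit a periodic diagram satisfying the conclusion of Proposition \ref{prop.walks}, and then realize it.

\subsection{A neighborhood of a Birkhoff surface}
By \cite{Ba2} and \cite[Theorem 6.10]{BF}, there is a \emph{Birkhoff} torus or Klein bottle $\Sigma$. This is a union of closed $\Phi$-orbits and of disjoint open annuli transverse to $\Phi$, each of which lifts to a lozenge in the orbit space. It is embedded, since a closed orbit of a skew flow is a corner of only two lozenges.

For some $\gamma$, a lift of $\Sigma$ projects onto the union of the points $(x_i,x_{i+1})$ and of the lozenges $(x_i,x_{i+1})\times(x_{i+1},x_{i+2})$. Its stabilizer $\Gamma$ is generated by $\gamma$ and by an element $g$ which shifts the sequence $(x_i)$ and satisfies $g\gamma g^{-1}=\gamma^{\pm1}$. Choose a continuous flow $\psi^t$ on $\RR$ with $\psi^1=\gamma$ and $g\psi^tg^{-1}=\psi^{\pm t}$, and let it act diagonally on $\RR^2$.

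Push each annulus of $\Sigma$ slightly backward along $\Phi$. Near each of its two closed orbits, bend it so that it crosses the adjacent stable separatrix. Stop just beyond, on the $\Phi$-orbits lying over a fixed $\psi$-orbit. This gives an \emph{entry annulus}. Pushing forward and crossing the unstable separatrices gives an \emph{exit annulus}. Join the boundaries of these annuli by annuli made of segments of $\Phi$-orbits. The resulting surface bounds a regular neighborhood $B$ of $\Sigma$.

Let $\Delta=[-1,1]\times\RR$, with the red lines $L_i=[-1,1]\times\{i\}$. We use the conventions of \S\ref{ss.draw} for left and right. The element $g$ acts on $\Delta$ by a translation or a glide reflection. We let $\Gamma$ act on $\Delta\times\RR$ by $\gamma(z,t)=(z,t+1)$ and $g(z,t)=(gz,\pm t)$.

The lifted entry and exit annuli project homeomorphically to $\psi$-invariant regions, on which $\psi$ acts freely and properly. So the boundary of the lift of $B$ is equivariantly identified with $\partial\Delta\times\RR$, in such a way that
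$$(s,u)=\psi^t(d(z))$$
for a map $d:\partial\Delta\to\RR^2$. The entry annuli correspond to arcs of $\partial\Delta$ across the inner ends of the strips, and the exit annuli to arcs in the outer ends. The first coordinate of $d$ equals $x_i$ at the two ends of $L_i$. The second equals $x_{i+1}$ at two points, one in the outer end of $S_{i-1}$ and one in the outer end of $S_i$.

\subsection{A periodic diagram}
On each line $L_i$ place nine vertices $1_i,\dots,9_i$, from left to right:
\begin{center}
\begin{tabular}{ccccccccc}
1&2&3&4&5&6&7&8&9\\ \hline
direct&source&sink&reversed&sink&source&direct&reversed&direct
\end{tabular}
\end{center}
In the strip $S_i$ draw:
\begin{itemize}
\item the arcs $4_i7_i$ and $5_i6_i$, and the arcs $1_{i+1}4_{i+1}$ and $2_{i+1}3_{i+1}$;
\item the bridges $2_i8_{i+1}$, \ $3_i7_{i+1}$, \ $8_i6_{i+1}$ and $9_i5_{i+1}$;
\item loose curves from $1_i$ and $9_{i+1}$ to the two marked points of the outer end.
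\end{itemize}
These curves do not cross. They assemble into disjoint blue paths $\beta_i$, each going from one side of $\Delta$ to the other. The path $\beta_i$ passes successively through
$$9_i,\ 5_{i+1},\ 6_{i+1},\ 8_i,\ 2_{i-1},\ 3_{i-1},\ 7_i,\ 4_i,\ 1_i .$$

The strip $S_i$ has seven closed walks, each with two node corners. These are $\{5_i,6_i\}$ and $\{2_{i+1},3_{i+1}\}$, twice each, under the arcs, and $\{2_i,3_i\}$, $\{3_i,6_{i+1}\}$, $\{5_{i+1},6_{i+1}\}$ between the bridges. The walk at the inner end has the single node corner $5_{i+1}$. The walk between the two loose curves has the single node corner $2_i$. The two remaining walks have one saddle corner each.

\subsection{Realizing the diagram}
We extend $d=(d_1,d_2)$ equivariantly to $\Delta$. We require $d_1=x_i$ on $L_i$ and $d_2=x_{i+1}$ on $\beta_i$, with values strictly in between on the regions in between. The vertices listed as nodes are then mapped to sinks or sources of $\psi$, and the others to saddles.

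First define $d$ near the vertices as a local homeomorphism. Next define it near the red and blue curves in product form, with the coordinate that is constant on the curve strictly monotone across it.

Each remaining region must be mapped into an open rectangle $P$ between consecutive fixed values. Write $P\cong\RR\times\RR$, where the first coordinate $h$ is constant on $\psi$-orbits and the second is the time of $\psi$. Along a path of edges through saddle corners, $h\circ d$ tends to $+\infty$ or to $-\infty$, and its level curves are parallel to the path. Around a node corner, $h\circ d$ runs monotonically through $\RR$. It is also monotone along the entry and exit arcs, and constant along the rest of $\partial \Delta$.

By the count of node corners, the part of the region where $d$ is still to be defined can be taken to be a quadrilateral, with $h\circ d$ constant on two opposite sides and monotone on the other two. Extend $h\circ d$ to it as a product projection, and extend the time coordinate arbitrarily.

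The map $\cD(z,t)=\psi^t(d(z))$ is now an equivariant topological submersion on $\Delta\times\RR$. The quotient $(\Delta\times\RR)/\Gamma$ and $B$ are interval bundles over $\Sigma$. The identification of their boundaries is compatible with the fundamental groups, so it extends to a homeomorphism \cite{Wa}. Using $\cD$ in the lifts of $B$ and $(s,u)$ outside, we get an equivariant submersion $(x,y):\mt\to\RR^2$, and hence two transverse foliations $\cF_1,\cF_2$ of $M$. The weak foliations of $\Phi$ are $C^1$, so the transverse coordinate changes are $C^1$. After reparametrizing the charts along $\cG$ and an isotopy, we may take $\cF_1$ and $\cF_2$ to be $C^1$.

A level set of $x$ in $\Delta\times\RR$ is either some $L_i\times\RR$ or a graph over some $S_i$. So it is connected and reaches the boundary. The same is true for $y$, with the paths $\beta_i$ in place of the lines. It follows that the level sets of $x$ and $y$ in $\mt$ are still connected. Thus $\cF_1,\cF_2$ are $\RR$-covered, with the same leaf space actions as $\cF^s,\cF^u$, and they are isotopic to these foliations by \S\ref{s.background}.

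Their intersection has attracting closed orbits and Reeb annuli, so it is not equivalent to an Anosov flow. This completes the proof of Theorem \ref{thm.iff}. \qed

\section{The non orientable case}\label{s.last}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
Pass to a finite cover in which both foliations are transversely orientable. A Reeb surface lifts to a Reeb annulus. By Proposition \ref{prop.torus} the cover contains an incompressible torus, so $\pi_1(M)$ contains $\ZZ^2$. If $M$ is hyperbolic there is therefore no Reeb surface, and Theorem \ref{thm.BFP} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.one}]
Both foliations are minimal and $\RR$-covered, and one is transversely orientable. If some leaf of $\wcF_1$ misses some leaf of $\wcF_2$, then the actions on the leaf spaces are conjugate by \cite[Theorem 1.1]{BFP}. As recalled in \S\ref{s.background}, $\cF_2$ is then isotopic to $\cF_1$, so it is a skew Anosov foliation. Now apply Theorem \ref{thm.main}.
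\end{proof}

\begin{thebibliography}{BFP}

\bibitem[Ba1]{Ba1} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 247--270.

\bibitem[Ba2]{Ba2} T. Barbot, \emph{Mise en position optimale de tores par rapport \`a un flot d'Anosov}, Comment. Math. Helv. {\bf 70} (1995), 113--160.

\bibitem[BF]{BF} T. Barbot, S. Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. {\bf 17} (2013), 1877--1954.

\bibitem[BFP]{BFP} T. Barbot, S. Fenley, R. Potrie, \emph{On transverse $\RR$-covered minimal foliations}, arXiv:2501.14489.

\bibitem[Fe1]{Fe1} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. {\bf 139} (1994), 79--115.

\bibitem[Fe2]{Fe2} S. Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. {\bf 73} (1998), 259--297.

\bibitem[FP1]{FP1} S. Fenley, R. Potrie, \emph{Transverse minimal foliations on unit tangent bundles and applications}, arXiv:2303.14525.

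\bibitem[FP2]{FP2} S. Fenley, R. Potrie, \emph{Intersection of transverse foliations in 3-manifolds: Hausdorff leafspace implies leafwise quasi-geodesic}, arXiv:2310.05176.

\bibitem[FP3]{FP3} S. Fenley, R. Potrie, \emph{Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3}, arXiv:2510.15176.

\bibitem[MT]{MT} S. Matsumoto, T. Tsuboi, \emph{Transverse intersections of foliations in three-manifolds}, in Essays on geometry and related topics, Monogr. Enseign. Math. {\bf 38} (2001), 503--525.

\bibitem[Th]{Th} W. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. {\bf 87} (1968), 56--88.

\end{thebibliography}

\end{document}
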